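\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

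\title{Full strong exceptional collections of vector bundles on flips of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct full strong exceptional collections of vector bundles on the varieties obtained from $\bP^n$ by blowing up disjoint linear subspaces and then flipping any downward closed family of their joins, provided the joins have dimension less than $n/2$ and are in general position. The same varieties have full exceptional collections of line bundles. They include linear GIT quotients by abelian and non-abelian groups of arbitrarily large rank, both Fano and non-Fano, and also some non-projective varieties. The bundles come from the pole order filtration on a Koszul resolution of the diagonal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Beilinson \cite{Be78} resolved the diagonal of $\bP^n$ by a Koszul complex. From it he obtained two descriptions of $\Db(\bP^n)$, one by the line bundles $\cO(-p)$ and one by the exterior powers $\Lambda^pQ$ of the tautological quotient bundle, for $0\le p\le n$. Each is a \emph{full strong exceptional collection}: its members generate the derived category, have only scalar endomorphisms, have no higher $\Ext$ groups between them, and can be ordered so that all morphisms go forward. Halpern-Leistner and Kemboi asked how far this extends in geometric invariant theory (GIT).

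\begin{quest}[{\cite[Question 1.1]{HLK22}}]\label{Q}
Which smooth proper GIT quotients of a linear representation of a reductive group carry a full strong exceptional collection of vector bundles?
\end{quest}

They gave a positive answer when the group has rank two and the stability parameter is close to the anticanonical one. Their collections consist of bundles attached to irreducible representations. Such bundles do not suffice in general, even for tori, by the counterexamples \cite{HP06,Ef14} to a conjecture of King \cite{Ki97}.

The natural way to reach higher rank and other stability parameters is to cross walls. This often yields full exceptional collections \cite{Ka06,BFK19,BFR22}, but they consist of complexes and are rarely strong. For blow-ups the damage can be partly repaired: Hille and Perling \cite{HP14} found tilting bundles on all rational surfaces, and Bakhtary \cite{Ba26} showed that a blow-up has a tilting bundle whenever the ambient variety and the center have one. We know of no such result for flips. Lin, Zhang and Zhang \cite{LZZ26} treat one fourfold, obtained by flipping ten curves, through explicit mutations. Here we answer Question~\ref{Q} for a class of varieties that are reached by arbitrarily long sequences of flips, with centers of arbitrarily large dimension.

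\begin{hyp}\label{H}
Let $V$ be a vector space of dimension $n+1\ge2$, spanned by non-zero subspaces $V_1,\dots,V_m$ of dimensions $d_1,\dots,d_m$. Let $\Delta$ be a non-empty family of subsets of $[m]=\{1,\dots,m\}$ that is closed under taking subsets. Assume that
\begin{enumerate}
\item $\bigoplus_{j\in I\cup J}V_j\to V$ is injective for all $I,J\in\Delta$, and
\item $\sum_{j\in I}d_j\le (n+1)/2$ for all $I\in\Delta$.
\end{enumerate}
\end{hyp}

We do not require every singleton to lie in $\Delta$, so the spanning condition is no restriction. Put $V_I=\sum_{j\in I}V_j$. Start from $\bP(V)$, blow up $\bP(V_j)$ for each $\{j\}\in\Delta$, and then flip the strict transform of $\bP(V_I)$ for each larger $I\in\Delta$, in order of increasing size. The result is a smooth proper variety $X_\Delta$, which we construct as a quotient in Section~\ref{S:quotient}.

\begin{thm}\label{T:main}
Under Hypotheses~\ref{H}, the variety $X_\Delta$ has
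\begin{enumerate}
\item a full strong exceptional collection of vector bundles, and
\item a full exceptional collection of line bundles.
\end{enumerate}
\end{thm}

\medskip\noindent\textbf{The bundles.}\medskip

The variety $X_\Delta$ carries a bundle $Q$ of rank $n$, with a subbundle $Q_j$ of rank $d_j$ for each $\{j\}\in\Delta$. Let
\[
\cA=\{a\in\bZ^m: 0\le a_j\le d_j,\ \supp a\in\Delta\},\qquad
\Omega=\{(a,p)\in\cA\times\bZ: |a|\le p\le n-|a|\},
\]
where $|a|=\sum a_j$. For $a\in\cA$ and $q\ge|a|$, let $Q^q_a\subset\Lambda^qQ$ be the image of $\bigotimes_j\Lambda^{a_j}Q_j\otimes\Lambda^{q-|a|}Q$. The collection in Theorem~\ref{T:main}(1) is indexed by $(a,p)\in\Omega$ and consists of
\begin{equation}\label{E:bundles}
E_{a,p}=\begin{cases}Q^p_a & \text{if } p\le n/2,\\ (Q_a^{n-p})^\vee\otimes\det Q&\text{if } p>n/2.\end{cases}
\end{equation}
These are subbundles of $\Lambda^pQ$ up to the middle degree, and quotient bundles of $\Lambda^pQ$ beyond it. For $\Delta=\{\emptyset\}$ we recover Beilinson's collection.

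\medskip\noindent\textbf{Linear GIT quotients.}\medskip

The list of known examples in \cite{HLK22} includes two families of Fano varieties treated by Castravet and Tevelev \cite{CT20a,CT20b}: the quotients of an odd number of copies of $\bP^1$ by $\Gm$ and by $\PGL_2$, with the symmetric linearization. Both are of the form $X_\Delta$, and so are the quotients for many other linearizations. For positive weights $w_j$, write $w_I=\sum_{j\in I}w_j$. Call a set of indices \emph{long} if it has more than half of the total weight.

\begin{cor}\label{C:GIT}
Question~\ref{Q} has a positive answer for the following non-empty quotients, with generic linearization.
\begin{enumerate}
\item The moduli space $(\bP^1)^N\git_w\PGL_2$ of $N\ge 4$ weighted points, whenever some index lies in every long set with fewer than $N/2$ elements.
\item The toric variety $\prod_j\bP(k\oplus V_j)\git\Gm$, where $\Gm$ scales the $V_j$, for the linearization with weights $w_j$ and level $c$, whenever $w_I<c$ implies $\sum_{j\in I}d_j\le\frac12\sum_jd_j$.
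\end{enumerate}
\end{cor}

The groups here have ranks $N+1$ and $m+1$. Part (1) covers, for instance, every chamber met by the weights $(c,1,\dots,1)$ with $c\ge1$, from $\bP^{N-3}$ to the most symmetric model. We also obtain collections on quotients by finite symmetry groups, and on a non-projective toric threefold. We do not settle Question~\ref{Q} in general. In particular the proof needs Hypotheses~\ref{H}(2), and does not cover the weights excluded in Corollary~\ref{C:GIT}.

\medskip\noindent\textbf{Main steps in the proof of Theorem~\ref{T:main}.}\medskip

We write $X_\Delta$ as a quotient of an open subset of a product of projective spaces by a group of translations and dilations. Such presentations go back to Nagata; see \cite{Mu04}. Two points lie in the same orbit exactly when a system of linear equations is solvable. So the diagonal is the zero locus of a section of a twist of a bundle $\cN$ of rank $n$, as happens for some quiver moduli \cite{Ki97,Cr11}.

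The bundle $\cN$ is not an external product. It is obtained from $\cO\boxtimes Q$ by allowing simple poles along the exceptional divisors in the first factor. As with the weight filtration on logarithmic forms \cite{De71}, the order of the pole filters $\Lambda^q\cN$, and the graded pieces are external products. The Koszul term $\Lambda^p\cN^\vee$ is both the dual of $\Lambda^p\cN$ and a twist of $\Lambda^{n-p}\cN$, so it has two such filtrations. The key choice is to use the first for $p\le n/2$ and the second for $p>n/2$.

With this choice, a weight computation shows that the first factors of the pieces form an exceptional collection. They are shifted line bundles on strata, and a codimension count shows that all morphisms between distinct ones have positive degree. This forces the second factors, which are the duals of the bundles \eqref{E:bundles}, to form a strong collection.

\section{Flips of projective space as quotients}\label{S:quotient}

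\subsection{Preliminaries}

We work over an algebraically closed field $k$ of characteristic zero, and assume Hypotheses~\ref{H} throughout. In an exceptional collection, all derived morphisms from a later object to an earlier one vanish. We use the following notation.
\begin{enumerate}
\item For $c\in\bZ^m$ and $I\subset[m]$, put $c_I=\sum_{j\in I}c_j$. Let $d=(d_1,\dots,d_m)$.
\item Let $P_j$ be the space of lines in $\tilde V_j=k\oplus V_j$. We write $P_j=V_j\sqcup\bP(V_j)$, identifying $v\in V_j$ with $[1:v]$. Put $Y=\prod_jP_j$.
\item Let $D_j\subset Y$ be the divisor where $t_j\in\bP(V_j)$, and put $cD=\sum c_jD_j$. For $t\in Y$ let $I(t)=\{j:t\in D_j\}$, and let $C_J=\{t:I(t)=J\}$.
\item Let $R=\ker(\bigoplus_jV_j\to V)$ and $H=R\rtimes\Gm$. An element $(r,\lambda)\in H$ acts on $Y$ by $t_j\mapsto\lambda t_j+r_j$. Linear functions on $V_j$ have \emph{weight} $1$.
\item Let $\cO(h)$ be the equivariant line bundle whose invariant sections are the $R$-invariant functions of weight $1$. The bundles $\cO(cD)$ are linearized as sheaves of rational functions.
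\end{enumerate}

We lift the action of $H$ to $\tilde V_j$ by $(x,y)\mapsto(\lambda^{-1}x,\,y+\lambda^{-1}xr_j)$. This fixes $V_j\subset\tilde V_j$ pointwise, and it linearizes the tautological quotient bundle $Q_j=\tilde V_j/\cO_{P_j}(-1)$. The map $(s,r)\mapsto((s,r_j))_j$ embeds $\tilde R=k\oplus R$ as a subrepresentation of $\bigoplus_j\tilde V_j$.

\begin{defn}
Let $Y_\Delta=\{t:I(t)\in\Delta\}$, an open subset of $Y$. For $I\in\Delta$ put
\begin{align*}
Z_I&=\{t:\text{for some }r\in R,\ t_j=r_j\text{ for all }j\notin I\},\\
Z_I^\circ&=\{t:\text{for some }r\in R,\ \{j:t_j\ne r_j\}=I\}.
\end{align*}
Let $U=Y_\Delta\setminus\bigcup_{I\in\Delta}Z_I$ and $X=X_\Delta=U/H$.
\end{defn}

We use the same symbol for an invariant divisor or an equivariant bundle on $U$ and for its descent to $X$. By Hypotheses~\ref{H}(1),
\begin{equation}\label{E:support}
\text{if $r\in R$ and $r_j=0$ for all $j\notin I\cup J$, with $I,J\in\Delta$, then $r=0$.}
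\end{equation}
It follows that the sets $Z_I^\circ$ are disjoint, and that $Z_I=\bigsqcup_{J\subset I}Z_J^\circ$.

For $I\in\Delta$, let $Y_I=\{t:I(t)\subset I\}$. These open sets cover $Y_\Delta$. The space $R$ embeds in $\bigoplus_{j\notin I}V_j$. Choose a complement $W_I$, which has dimension $n+1-d_I$. Every $R$-orbit in $Y_I$ meets $\prod_{j\in I}P_j\times W_I$ exactly once, so
\begin{equation}\label{E:chart}
Y_I/H\cong\Big(\prod_{j\in I}P_j\times W_I\Big)\Big/\Gm .
\end{equation}
Here $Z_I^\circ$ corresponds to $\prod_{j\in I}(P_j\setminus0)\times0$, and $C_I$ corresponds to $\prod_{j\in I}\bP(V_j)\times W_I$.

\begin{lem}\label{L:injective}
For $I\in\Delta$, the set $Z_I$ is the locus in $Y_\Delta$ where $\tilde R\to\bigoplus_{j\notin I}Q_j$ is not injective on fibers. In particular $U$ is open.
\end{lem}

\begin{proof}
A vector $(s,r)$ is in the kernel at $t$ when $(s,r_j)$ lies on the line $t_j$ for all $j\notin I$. If $s=0$, then $r_j=0$ for $j\notin I\cup I(t)$, so $r=0$ by \eqref{E:support}. If $s\neq0$, the condition says that $t_j=r_j/s$ for $j\notin I$.
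\end{proof}

On $U$ we can therefore define the equivariant vector bundle of rank $n$
\[
Q=\coker\Big(\tilde R\otimes\cO\to\bigoplus_jQ_j\Big).
\]
By Lemma~\ref{L:injective}, $\bigoplus_{j\in I}Q_j$ is a subbundle of $Q$ for every $I\in\Delta$. Taking $I=\supp a$ and splitting this subbundle locally shows that each $Q_a^q$ is a subbundle of $\Lambda^qQ$.

\subsection{The diagonal as a zero locus}

Using the inclusions $\cO\subset\cO(D_j)$ on the first factor, define on $U\times U$ the $H\times H$-equivariant sheaf
\[
\cN=\coker\Big(\tilde R\otimes\cO\to\bigoplus_j\cO(D_j)\boxtimes Q_j\Big),
\]
where only the second copy of $H$ acts on $\tilde R$. At a point $(t,t')$, Lemma~\ref{L:injective} with $I=I(t)$ shows that the map is injective. So $\cN$ is a vector bundle of rank $n$.

The rule $\sigma(t,t')=((0,t_j))_j$ defines a section of $\cN$, since $t_j$ has a simple pole along $D_j$. It is invariant under the second copy of $H$, which fixes $V_j\subset\tilde V_j$. Translating $t$ by $r$ changes it by $(0,r)\in\tilde R$, and dilating $t$ by $\lambda$ multiplies it by $\lambda$. So $\sigma$ is an invariant section of $\cN\otimes(\cO(h)\boxtimes\cO)$.

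\begin{prop}\label{P:diagonal}
The quotient $X$ is a smooth proper variety of dimension $n$. The zero scheme of $\sigma$ in $X\times X$ is the diagonal.
\end{prop}

\begin{proof}
Write $t_j=[x_j:y_j]$. On the zero scheme of $\sigma$ in $U\times U$ there is a unique $\tilde R$-valued function $(s,r)$ such that
\[
(sx_j,\ y_j+x_jr_j)\ \text{ lies on the line } t'_j\ \text{ for all }j.
\]
Suppose that $s=0$ at some point. For $j\notin I(t')$ we then get $y_j+x_jr_j=0$, that is $t_j=-r_j$. This puts $t$ in $Z_{I(t')}$, which is impossible. So $s$ is a unit, and the displayed condition says that $t'=s^{-1}(t+r)$. Conversely, any equation $t'=gt$ with $g\in H$ has this form. Thus the action map $H\times U\to U\times U$ is an isomorphism onto the zero scheme of $\sigma$.

It follows that the action is free, and that $X$ is a smooth, irreducible, separated algebraic space of dimension $n$ whose diagonal is cut out by $\sigma$. It is a scheme, because by \eqref{E:chart} and Sumihiro's theorem it is covered by quotients of affine varieties by free actions of $\Gm$.

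For properness it is enough to check the valuative criterion for points in the dense open subset $\bP(V)\setminus\bigcup_{I\in\Delta}\bP(V_I)$ of $X$, where all $t_j$ are finite. Let $A$ be a discrete valuation ring over $k$, with fraction field $K$ and uniformizer $\pi$. Let $v\in V\otimes K$ lie in no $V_I\otimes K$ with $I\in\Delta$. There is a largest integer $c$ such that
\[
v\in V_I\otimes K+\pi^c\,V\otimes A\quad\text{for some }I\in\Delta .
\]
After rescaling $v$ we have $c=0$. Write $v=\sum t_j$, with $t_j\in V_j\otimes K$ for all $j$ and $t_j\in V_j\otimes A$ for $j\notin I$. The limit of $t$ in $Y$ lies in $Y_I\subset Y_\Delta$. If it lay in $Z_J$ for some $J\in\Delta$, then after a translation by an element of $R\otimes A$ we would have $t_j\in\pi V_j\otimes A$ for all $j\notin J$. This contradicts the maximality of $c$. So the limit lies in $U$.
\end{proof}

The divisors $D_j$ on $X$ are smooth and meet transversally, and $D_j$ is empty if $\{j\}\notin\Delta$. We write $X_I=\bigcap_{j\in I}D_j$.

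\subsection{The sequence of flips}\label{S:flips}

We check that $X_\Delta$ is the variety described in the introduction. If $\Delta=\{\emptyset\}$, then $X_\Delta=\bP(V)$. Otherwise, let $I$ be a maximal element of $\Delta$ and put $\Delta'=\Delta\setminus\{I\}$. Passing from $\Delta'$ to $\Delta$ removes $Z_I^\circ\setminus C_I$ from $U$ and adds $C_I\setminus Z_I^\circ$.

In the chart \eqref{E:chart}, both loci lie in $\prod_{j\in I}(P_j\setminus0)\times W_I$. This is the total space of
\[
\Big(\bigoplus_{j\in I}\cO_{\bP(V_j)}(1)\Big)\oplus (W_I\otimes\cO)\quad\text{over}\quad\prod_{j\in I}\bP(V_j),
\]
and $\Gm$ scales the two summands by $\lambda^{-1}$ and $\lambda$. The first summand is $Z_I^\circ$ and the second is $C_I$. So the projectivization of the first summand, which is the strict transform of $\bP(V_I)$, is replaced by the projectivization of the second. This is a blow-up if $|I|=1$, and a standard flip, in the direction that does not decrease the derived category, if $|I|>1$.

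\section{Exceptional collections of line bundles}

\subsection{A vanishing criterion}

The following is a version of Teleman's quantization theorem \cite{Te00} for the non-reductive group $H$.

\begin{prop}\label{P:vanishing}
Let $c\in\bZ^m$ and $s\in\bZ$ satisfy $c_j\ge-d_j$ for all $j$, and
\[
0\le s\le n-d_I-c_I\qquad\text{for all }I\in\Delta .
\]
If $s=0$, assume also that $\{j:c_j<0\}\in\Delta$. Then
\[
R\Gamma(X,\cO(cD-sh))=\begin{cases}k\cdot1&\text{if $s=0$ and all $c_j\ge0$,}\\0&\text{otherwise.}\end{cases}
\]
\end{prop}

\begin{proof}
The cohomology of $H$ with coefficients in a module $M$ is computed by the weight zero part of the complex $M\otimes\Lambda^\bullet R^*$, and $R^*$ has weight $1$. So if all weights of $M$ are greater than $-s$, then $M\otimes\cO(-sh)$ has no $H$-cohomology.

The cohomology of $\cO(cD)$ on $Y$ vanishes if some $c_j$ is negative, because $c_j\ge-d_j$. Otherwise it is a space of polynomials, whose weights are non-negative and whose weight zero part consists of the constants. This proves the formula with the stack $Y/H$ in place of $X$.

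We pass from $Y$ to $U$ by removing smooth invariant subvarieties, each closed in what remains. First come the $C_J$ with $J\notin\Delta$, by decreasing $|J|$, and then the $Z_I^\circ$ with $I\in\Delta$, by increasing $|I|$. The local cohomology sheaf of a line bundle $L$ along such a subvariety $Z$, with normal bundle $N$, has an exhaustive increasing filtration with pieces $L|_Z\otimes\det N\otimes\operatorname{Sym}^iN$. It suffices to show that for $L=\cO(cD-sh)$ these pieces have no cohomology on $Z/H$.

\medskip\noindent\textit{The strata $C_J$.}
Before the twist by $\cO(-sh)$, the cohomology of the pieces on $C_J$ is a sum of terms
\[
\bigotimes_{j\in J}R\Gamma(\bP(V_j),\cO(i_j))\otimes\bigotimes_{j\notin J}k[V_j],\qquad i_j\ge c_j+1 .
\]
The factor for $j\in J$ has weight $i_j$. It vanishes if $i_j<0$, because $i_j>-d_j$. So all weights are at least $\sum_{j\in J}\max(c_j+1,0)$. This is greater than $-s$ if $s>0$. If $s=0$, then $J\notin\Delta$ contains an index with $c_j\ge0$, so the bound is again greater than $-s$.

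\medskip\noindent\textit{The strata $Z_I^\circ$.}
In the chart \eqref{E:chart} the group is $\Gm$, and the normal bundle is trivial with fiber $W_I$, of weight $-1$. The cohomology of $\cO(c_jD_j)$ on $P_j\setminus0$ is $\bigoplus_{i\le c_j}R\Gamma(\bP(V_j),\cO(i))$, whose weights are at most $c_j$. So before the twist all weights are at most $c_I-(n+1-d_I)$. This is less than $-s$ by assumption.
\end{proof}

\subsection{The line bundles}

For $(a,p)\in\Omega$ define
\[
L_{a,p}=\begin{cases}\cO(-aD-ph)&\text{if }p\le n/2,\\ \cO((a-d)D-ph)&\text{if }p>n/2.\end{cases}
\]
Order $\Omega$ by decreasing $p$. For fixed $p$, order by increasing $|a|$ if $p\le n/2$, and by decreasing $|a|$ if $p>n/2$. Remaining ties may be broken in any way.

\begin{prop}\label{P:lines}
Let $(a,p),(b,p')\in\Omega$.
\begin{enumerate}
\item If $p<p'$, then $\RHom(L_{a,p},L_{b,p'})=0$.
\item If $p=p'$, then $\RHom(\cO(aD),\cO(bD))$ is spanned by the natural inclusion when $a_j\le b_j$ for all $j$, and is zero otherwise.
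\end{enumerate}
In particular the $L_{a,p}$ form an exceptional collection.
\end{prop}

\begin{proof}
Write $L_{a,p}=\cO(-eD-ph)$, so that $0\le e_j\le d_j$. We claim that
\begin{equation}\label{E:window}
0\le p-e_I\le n-d_I\qquad\text{for all }I\in\Delta.
\end{equation}
If $p\le n/2$, then $e=a$. We have $p\ge|a|\ge a_I$, and the integer $p+d_I$ is at most $n+\frac12$ by Hypotheses~\ref{H}(2). If $p>n/2$, then $e=d-a$. We have $p\ge(n+1)/2\ge d_I$, and $p+a_I\le n$. This proves \eqref{E:window}.

Write also $L_{b,p'}=\cO(-e'D-p'h)$, and put $c=e-e'$ and $s=p'-p$. Then \eqref{E:window} gives
\[
s+c_I=(p'-e'_I)-(p-e_I)\le n-d_I .
\]
So (1) follows from Proposition~\ref{P:vanishing}. If $p=p'$, then $c=\pm(a-b)$, and the set where $c_j<0$ is contained in $\supp a$ or in $\supp b$. So the proposition applies again, also with $a$ and $b$ exchanged, and gives (2).
\end{proof}

\section{Strong exceptional collections from the diagonal}

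\subsection{The pole order filtration}

For $a\in\cA$ with support $I$, let $T_a=\cO_{X_I}(aD)$. It has the Koszul resolution
\begin{equation}\label{E:Koszul}
T_a\simeq\bigotimes_{j\in I}\big[\cO((a_j-1)D_j)\to\cO(a_jD_j)\big].
\end{equation}
Its derived dual $T_a^\vee$ is a line bundle on $X_I$ shifted by $[-|I|]$.

\begin{lem}\label{L:filtration}
The bundle $\Lambda^q\cN$ has a filtration $0=F_{-1}\subset F_0\subset\dots\subset F_q=\Lambda^q\cN$ with
\[
F_l/F_{l-1}\cong\bigoplus_{a\in\cA,\ |a|=l}T_a\boxtimes Q^q_a .
\]
Moreover $\det\cN\cong\cO(dD)\boxtimes\det Q$.
\end{lem}

\begin{proof}
The formula for the determinant follows from the definitions of $\cN$ and $Q$ as cokernels. These definitions also identify $\cN$ with the subsheaf
\[
\cO\boxtimes Q+\sum_{\{j\}\in\Delta}\cO(D_j)\boxtimes Q_j
\]
of the rational sections of $\cO\boxtimes Q$. Inside the rational sections of $\cO\boxtimes\Lambda^qQ$, put
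\[
F_l=\sum_{a\in\cA,\ |a|\le l}\cO(aD)\boxtimes Q_a^q .
\]
There is a natural surjection $\bigoplus_{|a|=l}T_a\boxtimes Q^q_a\to F_l/F_{l-1}$, because lowering an entry of $a$ enlarges $Q_a^q$. It remains to check locally that this is an isomorphism and that $F_q=\Lambda^q\cN$.

Work near $(t,t')$, and let $I=I(t)$. For $j\in I$ let $x_j$ be a local equation of $D_j$ on the first factor. Split $Q=Q'\oplus\bigoplus_{j\in I}Q_j$ near $t'$. Then $\Lambda^qQ=\bigoplus_bM_b$, where $b$ runs over the elements of $\cA$ supported in $I$ with $|b|\le q$, and
\[
M_b=\Lambda^{q-|b|}Q'\otimes\bigotimes_{j\in I}\Lambda^{b_j}Q_j .
\]
Locally $\cN=Q'\oplus\bigoplus_{j\in I}x_j^{-1}Q_j$, so $\Lambda^q\cN=\bigoplus_bx^{-b}M_b$.

If $a$ is not supported in $I$, its term in $F_l$ is locally contained in the term of its restriction to $I$, and $T_a$ vanishes near $t$. If $a$ is supported in $I$, then $Q_a^q=\bigoplus_{b\ge a}M_b$. Hence
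\[
F_l=\bigoplus_b\Big(\sum_{0\le a\le b,\ |a|\le l}x^{-a}\cO\Big)\otimes M_b .
\]
For $l=q$ this is $\Lambda^q\cN$. The $x_j$ are part of a system of local coordinates, so the quotient of two consecutive monomial modules in parentheses is $\bigoplus_{a\le b,\,|a|=l}x^{-a}\cO/(x_j:a_j>0)$. This is the required formula.
\end{proof}

For $(a,p)\in\Omega$ define
\[
S_{a,p}=\begin{cases}T_a^\vee(-ph)[p]&\text{if }p\le n/2,\\ T_a(-dD-ph)[p]&\text{if }p>n/2.\end{cases}
\]
We say that an object $F$ \emph{has factors} $A_1,\dots,A_e$ if there are objects $G_0=0,G_1,\dots,G_e=F$ and exact triangles $A_i\to G_i\to G_{i-1}$. Thus the first factor is a quotient of $F$ and the last is a subobject.

\begin{prop}\label{P:resolution}
The structure sheaf of the diagonal of $X$ has factors $S_{a,p}\boxtimes E_{a,p}^\vee$, one for each $(a,p)\in\Omega$, in the order of $\Omega$.
\end{prop}

\begin{proof}
By Proposition~\ref{P:diagonal} the section $\sigma$ is regular. Its Koszul complex shows that the diagonal has factors
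\[
\Lambda^p\cN^\vee\otimes(\cO(-ph)\boxtimes\cO)[p],\qquad p=n,n-1,\dots,0 .
\]
If $p\le n/2$, dualize Lemma~\ref{L:filtration} with $q=p$. This gives $\Lambda^p\cN^\vee$ the factors $T_a^\vee\boxtimes(Q_a^p)^\vee$ with $|a|\le p$, by increasing $|a|$. If $p>n/2$, write $\Lambda^p\cN^\vee\cong\Lambda^{n-p}\cN\otimes\det\cN^{-1}$ and apply the lemma with $q=n-p$. This gives the factors $T_a(-dD)\boxtimes(Q_a^{n-p}\otimes\det Q^{-1})$ with $|a|\le n-p$, by decreasing $|a|$. In both cases the condition on $a$ says that $(a,p)\in\Omega$.
\end{proof}

\subsection{Morphisms between the first factors}

\begin{prop}\label{P:simples}
The objects $S_{a,p}$ form an exceptional collection in the order of $\Omega$. If $S$ and $S'$ are two distinct members, then $\Hom(S,S'[i])=0$ for all $i\le0$.
\end{prop}

\begin{proof}
Let $S=S_{a,p}$ and $S'=S_{b,p'}$, and put $I=\supp a$ and $J=\supp b$.

\medskip\noindent\textit{Case 1: $p<p'$.}
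By \eqref{E:Koszul}, $S$ is a complex of sums of bundles $L_{a',p}$ with $0\le a'\le a$, and similarly for $S'$. So $\RHom(S,S')=0$ by Proposition~\ref{P:lines}(1).

\medskip\noindent\textit{Case 2: $p=p'$.}
Let $0\le a'\le a$. By Proposition~\ref{P:lines}(2), we can compute $\RHom(\cO(a'D),T_b)$ by applying $\Hom$ term by term to the resolution \eqref{E:Koszul} of $T_b$. The result is a tensor product over $j$ of complexes, of which the $j$th is $k$ if $a'_j=b_j$ and is acyclic otherwise. So it is $k$ if $a'=b$, and zero otherwise.

Now resolve $T_a$ by \eqref{E:Koszul}. We find that $\RHom(T_a,T_b)=k[-|B|]$ if $a-b$ is the indicator vector of a set $B$, and that it is zero otherwise. This computes $\RHom(S,S')$ when $p>n/2$. When $p\le n/2$ we have $\RHom(S,S')=\RHom(T_b,T_a)$. In both cases the objects are exceptional, and morphisms between distinct ones go forward and have positive degree.

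\medskip\noindent\textit{Case 3: $p>p'$.}
Here we need only the bound on degrees. Write $S=\cF[\nu]$ and $S'=\cF'[\nu']$, where $\cF$ and $\cF'$ are line bundles on $X_I$ and $X_J$. Thus $\nu=p-|I|$ if $p\le n/2$ and $\nu=p$ otherwise, and similarly for $\nu'$.

The local equations of the $D_j$ with $j\in I\setminus J$ annihilate $\cF$, and along $X_I\cap X_J$ they form a regular sequence on $\cF'$. So the local, and hence the global, $\Ext$ groups from $\cF$ to $\cF'$ vanish in degrees below $|I\setminus J|$. If $\Hom(S,S'[i])\ne0$, it follows that
\[
i\ge|I\setminus J|+\nu-\nu'.
\]
If $p>n/2$, the right side is at least $p-p'$. If $p\le n/2$, then also $p'\le n/2$, and the right side equals $p-p'+|J\setminus I|$. So $i\ge1$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

The last step is formal. It is the duality of exceptional collections \cite{Bo89}, together with a special case of the correspondence between simple-minded and silting collections \cite{KY14}. We give a direct proof.

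\begin{lem}\label{L:formal}
Let $X$ be a smooth proper variety, and let $S_1,\dots,S_e$ be an exceptional collection on $X$ with $\Hom(S_i,S_j[l])=0$ for $i\ne j$ and $l\le0$. Suppose that the diagonal has factors $S_1\boxtimes E_1^\vee,\dots,S_e\boxtimes E_e^\vee$, where the $E_i$ are vector bundles. Then the collection $S_1,\dots,S_e$ is full, and $E_e,\dots,E_1$ is a full strong exceptional collection.
\end{lem}

\begin{proof}
Applying the integral transform of the diagonal shows that every $F\in\Db(X)$ has factors
\[
\RHom(E_1,F)\otimes S_1,\ \dots,\ \RHom(E_e,F)\otimes S_e .
\]
So the $S_i$ generate. The transform in the other direction shows that the $E_i^\vee$ generate, and hence so do the $E_i$. The components of an object in a semiorthogonal decomposition are unique. Taking $F=S_j$ therefore gives $\RHom(E_i,S_j)=k$ for $i=j$, and zero for $i\neq j$.

Fix $i$, take $F=E_i$, and put $M_j=\RHom(E_j,E_i)$. We have triangles
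\[
M_j\otimes S_j\to G_j\to G_{j-1},\qquad G_0=0,\quad G_e=E_i .
\]
The factors after the $j$th have no morphisms to $S_j$, so $\RHom(G_j,S_j)=\RHom(E_i,S_j)$. Apply $\RHom(-,S_j)$ to the triangle. By induction we get $M_j=0$ for $j<i$, then $M_i=k$, and
\[
M_j^*\cong\RHom(G_{j-1},S_j)[1]\qquad\text{for }j>i .
\]

We claim that each $M_j$ lies in degrees $\le0$. If this holds for all indices below $j$, then $G_{j-1}$ is an iterated extension of objects $S_{j'}[l]$ with $j'<j$ and $l\ge0$. So $\RHom(G_{j-1},S_j)$ lies in degrees $\ge1$, and the claim follows for $j$. Vector bundles have no negative $\Ext$ groups, so every $M_j$ lies in degree zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Propositions~\ref{P:resolution} and~\ref{P:simples} verify the assumptions of Lemma~\ref{L:formal}. So the bundles $E_{a,p}$, in the reverse of the order of $\Omega$, form a full strong exceptional collection. The line bundles $L_{a,p}$ form an exceptional collection by Proposition~\ref{P:lines}. It is full because it generates the objects $S_{a,p}$, by \eqref{E:Koszul}.
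\end{proof}

The construction respects symmetries, so Elagin's method \cite{El09} applies.

\begin{cor}
Let $\Gamma\subset\GL(V)$ be a finite group. Suppose that it acts on $[m]$ preserving $\Delta$, with $\gamma V_j=V_{\gamma j}$. Then the stack $X_\Delta/\Gamma$ has a full strong exceptional collection of vector bundles.
\end{cor}

\begin{proof}
The group $\Gamma$ acts on $X_\Delta$ and $Q$, and permutes the subbundles $Q_j$. So it permutes the $E_{a,p}$, and each of them is equivariant for the stabilizer $\Gamma_a$. Ties in the order of $\Omega$ could be broken in any way, so distinct bundles with the same $p$ and $|a|$ are mutually orthogonal.

Take the bundles $\operatorname{Ind}_{\Gamma_a}^\Gamma(E_{a,p}\otimes\rho)$, with one $(a,p)$ from each orbit and with $\rho$ an irreducible representation of $\Gamma_a$. By adjunction and Schur's lemma they form a strong exceptional collection. An object right orthogonal to all of them is right orthogonal to all $E_{a,p}$ after forgetting the action, and so is zero.
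\end{proof}

\subsection{Example: weighted points on the line}

We prove Corollary~\ref{C:GIT}(1). Label the points $0,1,\dots,m$, where $m=N-1$ and the index $0$ lies in every long set with fewer than $N/2$ elements. For generic weights, a configuration is stable exactly when no long set of points coincides. The moduli space is the linear GIT quotient of $(k^2)^{\oplus N}$ by $(\GL_2\times\Gm^N)/\Gm$.

Put the point $0$ at $\infty$. Its stabilizer in $\PGL_2$ is the group $H$ attached to $V=k^m/k(1,\dots,1)$ and the images $V_j$ of the coordinate lines. Here $n=N-3$. Let
\[
\Delta=\{I\subset[m]:\ [m]\setminus I\text{ is long}\}.
\]
It contains $\emptyset$ because the quotient is non-empty. A configuration lies in $Y_\Delta$ when the set of points at $\infty$ is not long. It lies in some $Z_I$ when a long set of points coincides at a finite point. So $U$ is the stable locus, and the moduli space is $X_\Delta$.

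For $I\in\Delta$ the long set $[m]\setminus I$ omits $0$, so it has at least $N/2$ elements. This says that $|I|\le(n+1)/2$, which is Hypotheses~\ref{H}(2). Hypotheses~\ref{H}(1) follows, because any $n+1$ of the $V_j$ are independent. So Theorem~\ref{T:main} applies. \qed

\medskip
The collection has $\sum_{I\in\Delta}(n+1-2|I|)$ members. Suppose that $J$ is a minimal set outside $\Delta$ with $2\le|J|\le(n+1)/2$. By Section~\ref{S:flips}, $X_\Delta$ then contains a $\bP^{|J|-1}$ whose lines have anticanonical degree $2|J|-n-1\le0$. So these quotients are not Fano.

\subsection{Example: toric varieties}

We prove Corollary~\ref{C:GIT}(2). Let $V=\bigoplus_jV_j$, so that $R=0$ and $H=\Gm$. Hypotheses~\ref{H}(1) holds automatically, and $X_\Delta$ is toric. For the linearization with weights $w_j$ and generic level $c>0$, a point $t\in Y$ is stable exactly when
\[
w_{I(t)}<c<w_{\{j\,:\,t_j\ne0\}} .
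\]
This is the set $U$ for $\Delta=\{I:w_I<c\}$, and the assumption in the corollary is Hypotheses~\ref{H}(2). The quotient is also a GIT quotient of $\bigoplus_j\tilde V_j$ by $\Gm^{m+1}$. \qed

\medskip
Theorem~\ref{T:main} does not need $\Delta$ to come from a linearization. Let $V_1,\dots,V_4$ be the coordinate lines in $k^4$, and let the maximal elements of $\Delta$ be $\{1,2\}$ and $\{3,4\}$. On the blow-up of $\bP^3$ in the four coordinate points, the strict transforms of the coordinate lines satisfy $\ell_{12}+\ell_{34}\equiv\ell_{13}+\ell_{24}$. The threefold $X_\Delta$ is the flop of $\ell_{12}$ and $\ell_{34}$. On it, the sum of $\ell_{13}$, $\ell_{24}$ and the two new curves is numerically trivial. So $X_\Delta$ is a smooth complete toric threefold that is not projective, and it has a full strong exceptional collection of twelve vector bundles.

\begin{thebibliography}{HLK22}

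\bibitem[Ba26]{Ba26} P. Bakhtary, \emph{Tilting bundles on blowups along smooth centers}, arXiv:2612.43269.

\bibitem[BFK19]{BFK19} M. Ballard, D. Favero and L. Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. \textbf{746} (2019).

\bibitem[Be78]{Be78} A. Beilinson, \emph{Coherent sheaves on $\mathbf P^n$ and problems in linear algebra}, Funktsional. Anal. i Prilozhen. \textbf{12} (1978), 68--69.

\bibitem[BFR22]{BFR22} P. Belmans, L. Fu and T. Raedschelders, \emph{Derived categories of flips and cubic hypersurfaces}, Proc. Lond. Math. Soc. \textbf{125} (2022).

\bibitem[Bo89]{Bo89} A. Bondal, \emph{Representations of associative algebras and coherent sheaves}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{53} (1989).

\bibitem[CT20a]{CT20a} A.-M. Castravet and J. Tevelev, \emph{Exceptional collections on certain Hassett spaces}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020), Art. 20.

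\bibitem[CT20b]{CT20b} A.-M. Castravet and J. Tevelev, \emph{Derived category of moduli of pointed curves -- II}, arXiv:2002.02889.

\bibitem[Cr11]{Cr11} A. Craw, \emph{Quiver flag varieties and multigraded linear series}, Duke Math. J. \textbf{156} (2011), 469--500.

\bibitem[De71]{De71} P. Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971).

\bibitem[Ef14]{Ef14} A. Efimov, \emph{Maximal lengths of exceptional collections of line bundles}, J. Lond. Math. Soc. \textbf{90} (2014), 350--372.

\bibitem[El09]{El09} A. Elagin, \emph{Semiorthogonal decompositions of derived categories of equivariant coherent sheaves}, Izv. Math. \textbf{73} (2009).

\bibitem[HLK22]{HLK22} D. Halpern-Leistner and K. Kemboi, \emph{Full exceptional collections of vector bundles on rank-two linear GIT quotients}, arXiv:2202.12876.

\bibitem[HP06]{HP06} L. Hille and M. Perling, \emph{A counterexample to King's conjecture}, Compos. Math. \textbf{142} (2006), 1507--1521.

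\bibitem[HP14]{HP14} L. Hille and M. Perling, \emph{Tilting bundles on rational surfaces and quasi-hereditary algebras}, Ann. Inst. Fourier \textbf{64} (2014), 625--644.

\bibitem[Ka06]{Ka06} Y. Kawamata, \emph{Derived categories of toric varieties}, Michigan Math. J. \textbf{54} (2006).

\bibitem[Ki97]{Ki97} A. King, \emph{Tilting bundles on some rational surfaces}, preprint, 1997.

\bibitem[KY14]{KY14} S. Koenig and D. Yang, \emph{Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras}, Doc. Math. \textbf{19} (2014).

\bibitem[LZZ26]{LZZ26} X. Lin, N. Zhang and S. Zhang, \emph{Stably irrational varieties with full exceptional collections}, arXiv:2612.20802.

\bibitem[Mu04]{Mu04} S. Mukai, \emph{Geometric realization of $T$-shaped root systems and counterexamples to Hilbert's fourteenth problem}, in Algebraic transformation groups and algebraic varieties, Encyclopaedia Math. Sci. \textbf{132}, Springer, 2004.

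\bibitem[Te00]{Te00} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. \textbf{152} (2000), 1--43.

\end{thebibliography}

\end{document}
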